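\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\bfU}{\mathbf{U}}
\newcommand{\bfV}{\mathbf{V}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\Means}{\textsc{Binary $r$-Means}}
\newcommand{\Bool}{\textsc{Low Boolean-Rank Approximation}}
\newcommand{\defproblem}[3]{\begin{center}\fbox{\begin{minipage}{0.93\textwidth}
#1\\[2pt]\emph{Input:} #2\\ \emph{Task:} #3\end{minipage}}\end{center}}

\title{Binary Matrix Approximation by Reweighting Columns}
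\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the two main theorems of Fomin, Golovach and Panolan on turning a binary $m\times n$ matrix into a simple one by changing at most $k$ entries.
\begin{itemize}
\item \Means: the new matrix must have at most $r$ distinct columns. The known algorithms take time $2^{\Oh(k\log k)}(nm)^{\Oh(1)}$ and rest on Marx's enumeration of subhypergraphs with small fractional edge covers. We replace this machinery by a weight update whose analysis takes a few lines. The resulting algorithm is deterministic and also faster: it runs in time $2^{\Oh(k)}(nm)^{\Oh(1)}$.
\item \Bool: the new matrix must have Boolean rank at most $r$. We obtain the known bound $2^{\Oh(r2^r\sqrt{k\log k})}(nm)^{\Oh(1)}$ by a direct enumeration, with no recursion and no auxiliary problems.
\end{itemize}
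\end{abstract}

\section{Introduction}

Let $\bfA=(a_{ij})\in\{0,1\}^{m\times n}$ be a matrix with columns $\bfa^1,\dots,\bfa^n$. For two vectors or matrices of the same shape, the Hamming distance $d_H$ counts the positions in which they differ. We study two ways of approximating $\bfA$ in this distance.

\medskip\noindent\textbf{Few distinct columns.}
Approximating $\bfA$ by a matrix with at most $r$ distinct columns amounts to clustering its columns around at most $r$ binary vectors, called \emph{means}.

\defproblem{\Means}{A binary $m\times n$ matrix $\bfA$ and integers $r\geq1$, $k\geq0$.}{Decide whether $\{1,\dots,n\}$ can be split into clusters $I_1,\dots,I_{r'}$, $r'\leq r$, with means $\bfc^1,\dots,\bfc^{r'}\in\{0,1\}^m$, so that $\sum_{h=1}^{r'}\sum_{j\in I_h}d_H(\bfc^h,\bfa^j)\leq k$.}

\noindent\textbf{Small Boolean rank.}
Write $\bfU\wedge\bfV$ for the matrix product computed with $1+1=1$. The matrices of Boolean rank at most $r$ are the products $\bfU\wedge\bfV$ with $\bfU\in\{0,1\}^{m\times r}$ and $\bfV\in\{0,1\}^{r\times n}$.

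\defproblem{\Bool}{A binary $m\times n$ matrix $\bfA$ and integers $r\geq1$, $k\geq0$.}{Decide whether $d_H(\bfA,\bfB)\leq k$ for some $\bfB$ of Boolean rank at most $r$.}

\subsection{Related work}

\noindent\textbf{\Means.}
The problem goes back to Kleinberg, Papadimitriou and Raghavan~\cite{KPR}, and Feige~\cite{Feige} proved it NP-hard for $r=2$. The first main result of Fomin, Golovach and Panolan~\cite[Theorem~1]{FGP} is an algorithm with running time $2^{\Oh(k\log k)}(nm)^{\Oh(1)}$. They use color coding~\cite{AYZ} to isolate a single cluster, encode the choice of that cluster as an instance of \textsc{Consensus Patterns}, and call Marx's algorithm~\cite{Marx} for the latter problem. Most of the difficulty lies in this call. It relies on an algorithm that finds all occurrences of a hypergraph of small fractional edge cover number in another hypergraph.

Later proofs use the hypergraph algorithm directly. Fomin, Golovach and Simonov~\cite{FGS} do so for $L_p$-distances with $0<p\leq1$. Fomin, Golovach and Purohit~\cite{FGPu} do so for clusters of constrained size. Their paper is the closest to ours, as it first lists all candidate means. Both papers retain the factor $2^{\Oh(k\log k)}$, and we know of no earlier proof that avoids Marx's theorem.

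\medskip\noindent\textbf{\Bool.}
For $k=0$ this is the NP-complete biclique cover problem~\cite{Orlin}. The second main result of Fomin, Golovach and Panolan~\cite[Theorem~8]{FGP} solves it in time $2^{\Oh(r2^r\sqrt{k\log k})}(nm)^{\Oh(1)}$. Their algorithm enumerates $2^r\times2^r$ pattern matrices and runs a recursive procedure for an extension problem on each of them.

\subsection{Our results and methods}

Our main result is that \Means{} can be solved deterministically in time $2^{\Oh(k)}(nm)^{\Oh(1)}$ (Theorem~\ref{thm:means}). This implies Theorem~1 of~\cite{FGP}. It also gives a negative answer to the question, raised there, of whether $2^{\Oh(k\log k)}$ is optimal. The only result we quote is the standard construction of perfect hash families, which derandomizes color coding here as it does in~\cite{FGP}.

The new step is the way we find means. We generate a vector one coordinate at a time, copying each coordinate from a random column and then shifting weight to the columns that agree with it. If an unlikely bit is generated, the agreeing columns gain a lot of weight. The mean of a cluster agrees with at least half of the cluster in every coordinate, so an unlikely mean would make some column very heavy. But the total weight stays small. Hence every mean of a cheap cluster is a likely outcome, and the likely outcomes are few and easy to list.

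The ingredients have precedents. Bounding the weight of good ``experts'' by the total weight is the method of Littlestone and Warmuth~\cite{LW}. Up to rounding, our update is the Soft-Bayes rule of Orseau, Lattimore and Legg~\cite{OLL} with learning rate $1/2$. Agreement with half of the cluster is also the source of the small fractional covers in~\cite{Marx}, and lists of partial solutions are extended one variable at a time in~\cite{GM}. A different random process was recently used for the related \textsc{Closest String} problem by Fischer and Habib~\cite{FH}. Our color coding step follows~\cite{FGP}, with the usual dynamic program over subsets in place of an enumeration of partitions.

We also reprove the bound for \Bool{} (Theorem~\ref{thm:bool}). We keep the dichotomy of~\cite{FGP}: a column with few errors is cheap to correct by guessing, and few columns have many errors. We apply it just once, to guess the factor $\bfV$, after which the rows of $\bfU$ can be optimized separately.

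Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:means} and~\ref{sec:bool}, which are independent, prove the two theorems. Section~\ref{sec:concl} contains open problems.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$ and take logarithms to base $2$. Let $J\subseteq[n]$ be nonempty. A vector $\bfc\in\{0,1\}^m$ is a \emph{majority vector} of $J$ if, for every $i\in[m]$, at least half of the indices $j\in J$ satisfy $a_{ij}=c_i$. Every $\bfc$ that minimizes $\sum_{j\in J}d_H(\bfc,\bfa^j)$ is a majority vector of $J$, since otherwise flipping one coordinate would decrease the sum.

\begin{proposition}[Perfect hash families~\cite{AYZ,NSS}]\label{prop:hash}
Given a set $D$ and an integer $\ell$ with $1\leq\ell\leq|D|$, one can construct in time $2^{\Oh(\ell)}|D|^{\Oh(1)}$ a family of colorings $D\to[\ell]$ such that every $\ell$-element subset of $D$ is mapped bijectively onto $[\ell]$ by one of them.
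\end{proposition}

\section{\Means{} parameterized by $k$}\label{sec:means}

\begin{theorem}\label{thm:means}
\Means{} has a deterministic algorithm with running time $2^{\Oh(k)}(nm)^{\Oh(1)}$.
\end{theorem}

We first compute a short list of candidate means and then choose among them by color coding.

\medskip\noindent\textbf{Listing the means.}
The following process generates a random vector $\bfx\in\{0,1\}^m$. Every $j\in[n]$ has a weight $w_j$, initially $1$. Round $i=1,\dots,m$ has two steps.
\begin{enumerate}
\item Pick $j\in[n]$ with probability proportional to $w_j$ and set $x_i=a_{ij}$. Let $q_i$ be the probability of the bit just obtained, that is, the fraction of the total weight carried by the columns with entry $x_i$ in row $i$.
\item For every $j\in[n]$, multiply $w_j$ by $\frac12\bigl(1+\frac1{q_i}\bigr)$ if $a_{ij}=x_i$, and by $\frac12$ otherwise. Round the result up to an integer.
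\end{enumerate}
The bits $x_1,\dots,x_i$ determine $q_1,\dots,q_i$ and the weights after round $i$. The probability that the output starts with these bits is $q_1\cdots q_i$.

Before rounding, Step~2 multiplies the total weight by
\[
q_i\cdot\tfrac12\bigl(1+\tfrac1{q_i}\bigr)+(1-q_i)\cdot\tfrac12=1,
\]
and rounding adds at most $n$. So the weights are always positive integers with sum at most
\[
W=n(m+1).
\]

\begin{lemma}\label{lem:likely}
Let $\bfc$ be a majority vector of a set $J$ with $\sum_{j\in J}d_H(\bfc,\bfa^j)\leq\delta|J|$. Then the process outputs $\bfc$ with probability at least $(2^\delta W)^{-4}$.
\end{lemma}

\begin{proof}
All weights are positive and $c_i$ occurs in row $i$, so $\bfc$ is a possible output. Take $q_1,\dots,q_m$ from a run with output $\bfc$; the probability in question is $P=q_1\cdots q_m$. By the AM--GM inequality, $\frac12(1+\frac1{q_i})\geq q_i^{-1/2}$. Hence the final weight of each $j$ satisfies
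\[
W\;\geq\;w_j\;\geq\;2^{-d_H(\bfc,\bfa^j)}\prod_{i:\,a_{ij}=c_i}q_i^{-1/2}.
\]
Multiply these inequalities over $j\in J$. Each factor $q_i^{-1/2}$ is at least $1$, and it appears at least $|J|/2$ times because $\bfc$ is a majority vector. Therefore $W^{|J|}\geq2^{-\delta|J|}P^{-|J|/4}$, that is, $P\geq(2^\delta W)^{-4}$.
\end{proof}

\begin{lemma}\label{lem:list}
Given $\bfA$ and an integer $\delta\geq0$, one can compute deterministically, in time $2^{\Oh(\delta)}(nm)^{\Oh(1)}$, a set $L\subseteq\{0,1\}^m$ that contains every majority vector $\bfc$ of every set $J$ with $\sum_{j\in J}d_H(\bfc,\bfa^j)\leq\delta|J|$.
\end{lemma}

\begin{proof}
Let $\tau=(2^\delta W)^{-4}$, and let $L_i$ consist of the strings of length $i$ with which the output starts with probability at least $\tau$. By Lemma~\ref{lem:likely} we can take $L=L_m$. The probabilities of the strings of length $i$ sum to $1$, so $|L_i|\leq1/\tau=16^\delta W^4$. The set $L_0$ consists of the empty string, and every member of $L_i$ extends a member of $L_{i-1}$. So we obtain $L_i$ by testing both extensions of each string in $L_{i-1}$. A test replays the process along the string and computes $q_1\cdots q_i$ exactly. This takes polynomial time, as each factor is a ratio of integers not exceeding $W$.
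\end{proof}

\noindent\textbf{From the list to a clustering.}

\begin{proof}[Proof of Theorem~\ref{thm:means}]
Let $D$ be the set of distinct columns of $\bfA$, let $s=|D|$, and let $\mu(\bfu)$ be the number of columns equal to $\bfu\in D$. If $s\leq r$ we accept, and if $s>r$ and $k=0$ we reject. So let $s>r$ and $k\geq1$. For nonempty $T\subseteq D$ put
\[
\cost(T)=\min_{\bfc\in\{0,1\}^m}\sum_{\bfu\in T}\mu(\bfu)\,d_H(\bfc,\bfu).
\]
Moving every column to the first of its nearest means keeps equal columns together and does not increase the sum of distances. Hence we must decide whether $D$ has a partition into at most $r$ parts of total cost at most $k$.

Compute the set $L$ of Lemma~\ref{lem:list} for $\delta=k$. We use two facts.
\begin{itemize}
\item[(a)] Singletons have cost $0$. If $|T|\geq2$, then $\cost(T)\geq|T|-1\geq|T|/2$, since at most one member of $T$ equals $\bfc$.
\item[(b)] If $\cost(T)\leq k$, then the minimum defining $\cost(T)$ is attained in $L$, since a minimizer is a majority vector of $\{j:\bfa^j\in T\}$.
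\end{itemize}
Let $\ell=\min\{s,2k\}$. We go through the surjective colorings $\chi\colon D\to[\ell]$ in the family of Proposition~\ref{prop:hash}. For nonempty $X\subseteq[\ell]$ define
\[
f(X)=\min_{\bfc\in L}\ \sum_{\gamma\in X}\ \min_{\bfu\in\chi^{-1}(\gamma)}\mu(\bfu)\,d_H(\bfc,\bfu).
\]
We accept if, for some $\chi$, the set $[\ell]$ has a partition into at most $r-(s-\ell)$ parts whose $f$-values sum to at most $k$. Otherwise we reject.

\medskip\noindent\textbf{Correctness.}
Suppose that we accept. For each part $X$, the vectors $\bfu$ that realize $f(X)$, one of each color in $X$, form a set of cost at most $f(X)$. These sets are disjoint and cover exactly $\ell$ members of $D$. Adding the other $s-\ell$ members as singletons gives a partition of $D$ into at most $r$ parts of total cost at most $k$.

Conversely, take such a partition of $D$. By~(a), its parts of size at least two contain at most $\ell$ vectors in total. Add singleton parts to them until we have parts $T_1,\dots,T_p$ with exactly $\ell$ vectors in total. The remaining parts are $s-\ell$ singletons, so $p\leq r-(s-\ell)$. Some coloring $\chi$ in the family maps $T_1\cup\dots\cup T_p$ bijectively onto $[\ell]$. Then $\chi(T_1),\dots,\chi(T_p)$ partition $[\ell]$, and $f(\chi(T_h))\leq\cost(T_h)$ for all $h$ by~(b). So we accept.

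\medskip\noindent\textbf{Running time.}
For each $\chi$, we tabulate $f$ in time $2^\ell|L|(nm)^{\Oh(1)}$. Let $g(X,p)$ be the least sum of $f$-values over the partitions of $X$ into at most $p$ parts. Then $g(\emptyset,p)=0$, and for $X\neq\emptyset$ we have $g(X,0)=\infty$ and
\[
g(X,p)=\min_{\emptyset\neq Y\subseteq X}\bigl(f(Y)+g(X\setminus Y,p-1)\bigr)\qquad(p\geq1).
\]
So the acceptance condition can be checked in further time $3^\ell(nm)^{\Oh(1)}$. Since $\ell\leq2k$, and both $L$ and the family of colorings are computed in time $2^{\Oh(k)}(nm)^{\Oh(1)}$, the theorem follows.
\end{proof}

\section{A subexponential algorithm for \Bool}\label{sec:bool}

Because the problem is NP-complete for $k=0$, the parameter $k$ in the bound of~\cite{FGP} has to be read as $\max\{k,2\}$. We make this explicit.

\begin{theorem}\label{thm:bool}
\Bool{} has a deterministic algorithm with running time $2^{\Oh(r2^r\sqrt{K\log K})}(nm)^{\Oh(1)}$, where $K=\max\{k,2\}$.
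\end{theorem}

\begin{proof}
Row $i$ of $\bfU\wedge\bfV$ depends only on $\bfV$ and on row $i$ of $\bfU$. So, given $\bfV$, we can find a matrix $\bfU$ minimizing $d_H(\bfA,\bfU\wedge\bfV)$ by trying the $2^r$ possibilities for each row separately. In doing so we may give equal rows of $\bfA$ equal rows of $\bfU$. It remains to guess the columns $\bfv^1,\dots,\bfv^n\in\{0,1\}^r$ of $\bfV$.

A product $\bfU\wedge\bfV$ has at most $2^r$ distinct rows and at most $2^r$ distinct columns. We therefore reject if $\bfA$ has more than $N=2^r+k$ distinct rows or more than $N$ distinct columns. Otherwise, split $[m]$ into at most $N$ \emph{classes} of equal rows of $\bfA$. Let $t=\lceil\sqrt{K/\log K}\,\rceil$, and let $C$ be the set of vectors obtained from a column of $\bfA$ by flipping all entries in at most $t$ classes. Then $|C|\leq N(N+1)^t$.

For every $S\subseteq\{0,1\}^r$ and every map $\varphi\colon S\to C$, do the following.
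\begin{enumerate}
\item Call $j\in[n]$ \emph{near} if $d_H(\bfa^j,\varphi(\bfv))\leq t$ for some $\bfv\in S$, and \emph{far} otherwise. For each near $j$, let $\bfv^j\in S$ minimize this distance.
\item If at most $k/t$ indices are far, try all choices of $\bfv^j\in\{0,1\}^r$ for the far indices. For each resulting $\bfV$, compute a best $\bfU$, and accept if $d_H(\bfA,\bfU\wedge\bfV)\leq k$.
\end{enumerate}
If no choice leads to acceptance, reject.

\medskip\noindent\textbf{Correctness.}
We accept only after finding a solution. Conversely, suppose that a solution exists. By the first paragraph, there is one whose left factor $\bfU^*$ has equal rows within each class. Put $e_j=\min_{\bfv\in\{0,1\}^r}d_H(\bfa^j,\bfU^*\wedge\bfv)$, so that $\sum_je_j\leq k$. Let $S$ consist of all $\bfv$ for which $\bfU^*\wedge\bfv$ is within distance $t$ of some column of $\bfA$, and let $\varphi(\bfv)=\bfU^*\wedge\bfv$. This vector and that column are both constant on classes, so they differ on a union of at most $t$ classes. Thus $\varphi(\bfv)\in C$, and the pair $(S,\varphi)$ is considered.

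If $e_j\leq t$, then every $\bfv$ attaining $e_j$ lies in $S$, so $j$ is near and Step~1 chooses a $\bfv^j$ attaining $e_j$. Hence all far indices have $e_j>t$, and there are at most $k/t$ of them. Conversely, every near index has $e_j\leq t$. So some choice in Step~2 makes $\bfv^j$ attain $e_j$ for all $j\in[n]$. Then $d_H(\bfA,\bfU^*\wedge\bfV)=\sum_je_j\leq k$. The computed $\bfU$ is at least as good as $\bfU^*$, and we accept.

\medskip\noindent\textbf{Running time.}
There are $(|C|+1)^{2^r}\leq(N+1)^{(t+1)2^r}$ pairs $(S,\varphi)$. Each gives at most $2^{rk/t}$ matrices $\bfV$, and each of these is handled in time $2^r(nm)^{\Oh(1)}$. We have $\log(N+1)=\Oh(r\log K)$, $t+1=\Oh(\sqrt{K/\log K})$ and $k/t\leq\sqrt{K\log K}$, which gives the claimed bound.
\end{proof}

\section{Conclusion and open problems}\label{sec:concl}

Lemma~\ref{lem:list} may be useful elsewhere, since it depends only on the \emph{average} distance $\delta$ between a cluster and its mean. For example, consider \textsc{Consensus Patterns} over $\{0,1\}$, and take as columns all substrings of the input strings that have the prescribed length. The list contains an optimal consensus string whenever the average error is at most $\delta$. Testing its members solves the problem in time $2^{\Oh(\delta)}$ times a polynomial, where the algorithm of~\cite{Marx} needs $\delta^{\Oh(\delta)}$.

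Two questions remain. The first, asked in~\cite{FGP}, is whether \Means{} can be solved in time $2^{o(k)}(nm)^{\Oh(1)}$ for unrestricted $r$. The second is whether the clustering problems of~\cite{FGS,FGPu} also have single-exponential algorithms.

\end{document}
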